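\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\rk}{rk}

\title{Doubly slice Montesinos sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, up to mutation, the smoothly doubly slice connected sums of alternating Montesinos knots, and determine which of their double branched covers embed smoothly in $S^4$. The sums may also contain any prime alternating knots whose double covers have cyclic first homology. This extends Donald's theorem on sums of 2-bridge knots. The proof analyzes and compares the lattice embeddings coming from the two sides of an embedded 3-manifold.
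\end{abstract}

\maketitle

\section{Introduction}

A knot is \emph{doubly slice} if it is the transverse intersection of the equator $S^3\subset S^4$ with a smooth unknotted 2-sphere. Fox \cite{Fox} asked which knots arise in this way. The double cover of $S^4$ branched along an unknotted sphere is again $S^4$, so his question is tied to a second one, Problem~3.20 in Kirby's list \cite{Kirby}: which closed 3-manifolds embed smoothly in $S^4$? This paper treats both questions for connected sums of alternating Montesinos knots.

Many obstructions are available. The torsion in the first homology of an embedded 3-manifold is a direct double \cite{Hantzsche}, and its linking form is hyperbolic \cite{KK}. Further restrictions come from Casson--Gordon invariants \cite{GL}, gauge theory \cite{FS,Donald} and correction terms \cite{OS03}. Constructions are scarcer. The basic one goes back to Zeeman \cite{Zeeman}, whose twist spinning shows that $J\#-J$ is doubly slice for every knot $J$, where $-J$ is the reversed mirror image.

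In particular, a connected sum can be doubly slice when none of its summands is, and the problem for sums does not reduce to the problem for prime knots. Donald \cite{Donald} solved it for 2-bridge knots, where Zeeman's examples account for everything up to mutation. Alternating Montesinos knots are the next family. Issa and McCoy \cite{IM} showed that none of them is doubly slice on its own. To our knowledge, the case of their sums has remained open.

The answer involves one new operation. We write $M(e;r_1,\dots,r_k)$ for a Montesinos knot, with rational parameters $r_l>1$; conventions are given in Section~\ref{s:background}. Two parameters $r,r^*$ are \emph{complementary} if $1/r+1/r^*=1$. Following \cite{IM}, an \emph{expansion} is the move
\[
M(e;r_1,\dots,r_k)\longmapsto M(e+1;r_1,\dots,r_k,r_l^*,r_l),\qquad 1\le l\le k,
\]
with the parameters taken in any order. The \emph{core} $K^\circ$ of a Montesinos knot $K$ is obtained by undoing as many expansions as possible. For any other prime knot we put $K^\circ=K$. We denote by $\Sigma(K)$ the double cover of $S^3$ branched along $K$.

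\begin{thm}\label{t:main}
Let $K=K_1\#\cdots\#K_N$, where each $K_i$ is a prime alternating knot which is either a Montesinos knot or has $H_1(\Sigma(K_i);\Z)$ cyclic. The following are equivalent.
\begin{enumerate}
\item $K$ is a mutant of a doubly slice knot.
\item $\Sigma(K)$ embeds smoothly in $S^4$.
\item $\Sigma(K)$ embeds smoothly in an integral homology 4-sphere.
\item The indices can be divided into pairs $\{i,j\}$ such that $K_j^\circ$ is a mutant of $-K_i^\circ$.
\end{enumerate}
\end{thm}

For example, the core of $9_{37}=M(3;3,\frac32,3)$ is the figure-eight knot $M(2;3)$, and $9_{37}\#4_1$ is doubly slice. On the other hand, consider $M(3;3,\frac32,9)\#-M(2;9)$. This knot is ribbon, and its double cover has a hyperbolic linking form on $(\Z/3)^2\oplus(\Z/17)^2$. Both summands are their own cores, so the double cover does not embed in $S^4$. Some hypothesis on the summands is necessary, since the prime alternating knot $10_{123}$ is doubly slice \cite{LM}. We do not decide which mutants of a knot satisfying (4) are doubly slice, because the double cover cannot tell them apart.

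The strategy is as follows. Each side of an embedding of $\Sigma(K)$ is a rational homology ball, and so determines a metabolizer of the linking form and a lattice embedding. The metabolizer is a direct summand. We show that this forces it to arise in two stages: first complementary parameters cancel inside each summand, and then the remaining knots cancel in mirror pairs. A counting argument comparing the two sides shows that the first stage only undoes expansions.

Section~\ref{s:background} fixes conventions and recalls earlier work. Section~\ref{s:lattice} sets up the lattice tools. The proofs are in Section~\ref{s:proofs}, at the end of which Theorem~\ref{t:main} is assembled.

\section{Montesinos knots: mutation and double sliceness}\label{s:background}

We work in the smooth category. Two knots are \emph{mutants} if they are related by a possibly empty sequence of Conway mutations. Reversing the orientation of a connected summand is an example. Mutants have the same double branched cover.

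Let $r_l=\alpha_l/\beta_l>1$ be fractions in lowest terms. Let $\Gamma(e;r_1,\dots,r_k)$ be the star-shaped tree with a central vertex of weight $e$ and $k$ legs, where the weights on the $l$th leg, read outwards, are the entries of the continued fraction $r_l=[a_1,a_2,\dots]^-$ with all $a_i\ge2$. The Montesinos link $M(e;r_1,\dots,r_k)$ is the one whose double cover is the boundary of the plumbing on this tree. It is a knot exactly when its determinant is odd, and then at most one $\alpha_l$ is even.

For $k\le2$ we obtain 2-bridge knots. These are determined by their double covers, which are lens spaces and so have cyclic homology. We reserve the name \emph{Montesinos knot} for $k\geq3$. By \cite{LT}, the alternating Montesinos knots are the knots
\[
\pm M(e;r_1,\dots,r_k),\qquad e\ge k\ge3.
\]
The oriented double cover of such a knot determines the sign, the integer $e$ and the unordered list of parameters \cite[Chapter~12]{BZ}. Its mutants are obtained by reordering the parameters.

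To form the core, we repeatedly delete a complementary pair $r,r^*$ and lower $e$ by one, \emph{provided that some parameter equal to $r$ or $r^*$ remains}. The result is well defined up to reordering, and is a 2-bridge knot or an alternating Montesinos knot. The proviso is essential. Deleting any complementary pair preserves the rational homology cobordism class of the double cover \cite{Lecuona}, but the second example in the introduction shows that it can affect embeddability.

The first classification for connected sums is the following. It builds on \cite{KK,GL,FS} and on Lisca's use of Donaldson's theorem \cite{Lisca}.

\begin{thm}[Donald \cite{Donald}]
A connected sum of lens spaces embeds smoothly in $S^4$ if and only if its first homology has odd order and it is of the form $Y\#-Y$.
\end{thm}

Expansions were introduced by Issa and McCoy, who proved that an expansion of a Seifert space $Y$ embeds in $Y\times[0,1]$ \cite[Lemma~1.6]{IM}. They also constructed doubly slice Montesinos links, classified doubly slice odd pretzel knots up to mutation, and showed that no quasi-alternating Montesinos link is doubly slice \cite[Proposition~9.1, Theorem~1.11 and Proposition~1.12]{IM}. Further results on doubly slice pretzel knots and Montesinos links are in \cite{McDonald,MM}. The obstruction in \cite{IM} starts from the fact that the homology of the Seifert space is a direct double. A summand of an embedded connected sum need not have this property, so a different argument is required here.

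\section{Alternating knots, graphs and lattice embeddings}\label{s:lattice}

\subsection{Graph lattices.}
All lattices are integral and positive definite. For a lattice $\Lambda$, the group $H(\Lambda)=\Lambda^*/\Lambda$ carries a nondegenerate form $\lambda$ with values in $\Q/\Z$. A subgroup $A$ is \emph{isotropic} if $A\subset A^\perp$, and a \emph{metabolizer} if $A=A^\perp$.

Let $\Char(\Lambda)$ be the set of $c\in\Lambda^*$ with $c\cdot v\equiv v\cdot v \pmod 2$ for all $v\in\Lambda$. Such a $c$ is a \emph{short covector} if it has minimal norm in its class modulo $2\Lambda$. We define $\mu_\Lambda$ on $\Char(\Lambda)/2\Lambda$ by
\[
\mu_\Lambda([c])=c\cdot c-\rk\Lambda\qquad\text{for $c$ short}.
\]
When $H(\Lambda)$ has odd order, reduction modulo $\Lambda$ identifies $\Char(\Lambda)/2\Lambda$ with $H(\Lambda)$, and we view $\mu_\Lambda$ as a function on $H(\Lambda)$.

If $\Lambda\subset\Z^n$, then \emph{restriction} is the orthogonal projection $\Z^n\to\Lambda^*$. Its image is the dual of the \emph{closure} $\Z^n\cap(\Lambda\otimes\Q)$. A \emph{sign vector} is an element of $\{\pm1\}^n$. If $c$ is the restriction of a sign vector $y$ and $w$ lies in the closure of $\Lambda$, then
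\begin{equation}\label{e:sign}
(c+2w)\cdot(c+2w)-c\cdot c=4(y\cdot w+w\cdot w)\ge0.
\end{equation}
In particular $c$ is short.

By a \emph{graph} we mean a 2-connected loopless plane graph $G$ with at least two edges. These are the Tait graphs of reduced alternating diagrams of prime links, and planar duality corresponds to mirroring. Let $E$ be the edge set, and let $C(G),F(G)\subset\Z^E$ be the lattices of cuts and flows. Each is the orthogonal complement of the other, and $F(G)=C(G^*)$.

\begin{thm}[Ozsv\'ath--Szab\'o \cite{OS05}, Greene \cite{Greene}]\label{t:graphs}
Let $G$ be a graph, with alternating link $L$ and lattices $C=C(G)$ and $F=F(G)$.
\begin{enumerate}
\item The short covectors of $C$ are the restrictions of the sign vectors of $\Z^E$.
\item The rule $z|_C\mapsto z|_F$, for $z\in\Z^E$, defines an isomorphism $H(C)\to H(F)$ which negates $\lambda$. For characteristic $z$ it defines a bijection of characteristic classes under which $\mu_F=-\mu_C$.
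\item There are compatible identifications $H^2(\Sigma(L))=H(C)$ and $\mathrm{Spin}^c(\Sigma(L))=\Char(C)/2C$. Under them $c_1$ is reduction modulo $C$, the linking form is $\pm\lambda$, and the correction term $d$ is $\mu_C/4$.
\item If an isometry $\Z^E\to\Z^{E'}$ carries $C(G)$ onto $C(G')$, then the two links are mutants.
\end{enumerate}
\end{thm}

We identify $H(C)$ with $H(F)$ by (2). The next lemma is a form of \cite[Proposition~2.8]{Greene}. We include a short proof.

\begin{lem}\label{l:rigid}
Suppose that $C(G)$ is embedded in $\Z^n$ so that every short covector is the restriction of a sign vector. Then, up to signs, the embedding is $C(G)\subset\Z^E\subset\Z^n$ for an identification of $E$ with a subset of the coordinates.
\end{lem}

\begin{proof}
The sign vectors of $\Z^n$ and of $\Z^E$ have the same set of restrictions. Hence $[-1,1]^n$ and $[-1,1]^E$ project to the same zonotope. A zonotope determines the total length of its generating segments in each direction.

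Each edge restricts to a primitive vector of $C(G)^*$, since it has coefficient $1$ in some cut. For a primitive $u\in C(G)^*$, let $\nu_u$ be the number of edges restricting to $\pm u$, and let $t_1u,t_2u,\dots$ be the nonzero restrictions of basis vectors of $\Z^n$ parallel to $u$. Then $\sum|t_a|=\nu_u$, so $\sum t_a^2\ge\nu_u$. Computing $v\cdot v$ in the two embeddings gives
\[
\sum_{\pm u}\Big(\sum_a t_a^2-\nu_u\Big)(u\cdot v)^2=0\qquad\text{for all }v\in C(G).
\]
Thus all $t_a$ equal $\pm1$, and there are $\nu_u$ of them for each $u$.
\end{proof}

\subsection{The obstruction.}
Let $G_1,\dots,G_N$ be the graphs of prime alternating knots $K_1,\dots,K_N$, with edge sets $E_i$ and lattices $C_i,F_i$. Put $C=\bigoplus C_i$, $H_i=H(C_i)$ and $H=\bigoplus H_i$. The group $H$ has odd order. We call a metabolizer $P\subset H$ \emph{flat} if $\mu_C$ vanishes on $P$. By Theorem~\ref{t:graphs}(2), flatness is unchanged when all the graphs are replaced by their duals.

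\begin{lem}\label{l:sides}
If $\Sigma(K_1\#\cdots\#K_N)$ embeds in an integral homology 4-sphere, then $H=P^1\oplus P^2$ for two flat metabolizers $P^1,P^2$.
\end{lem}

\begin{proof}
By the Mayer--Vietoris sequence, the two sides $W_1,W_2$ are rational homology balls and $H$ is the direct sum of the images $P^t$ of $H^2(W_t)$. These images are metabolizers. The Chern classes of the spin$^c$ structures which extend over $W_t$ form a coset of $2P^t=P^t$ inside $P^t$, so they exhaust $P^t$. The correction terms of these structures vanish \cite{OS03}. Now apply Theorem~\ref{t:graphs}(3) and the additivity of $d$.
\end{proof}

A flat metabolizer gives the lattice embedding of Donaldson's theorem, together with the refinement of Greene and Jabuka \cite{GJ} that Greene and Owens call cubiquity \cite{GO}.

\begin{lem}\label{l:cube}
Let $P$ be a flat metabolizer, and put $A_i=P\cap H_i$.
\begin{enumerate}
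\item The preimage of $P$ in $C^*$ is isometric to $\Z^n$, where $n=\rk C$. Every short covector of $C$ which lies in $\Z^n$ is a sign vector.
\item The closure of $C_i$ in $\Z^n$ is the preimage of $A_i$ in $C_i^*$. The image of the restriction $\Z^n\to C_i^*$ is the preimage of $A_i^\perp\subset H_i$.
\item A short covector of $C_i$ which is the restriction of an element of $\Char(\Z^n)$ is the restriction of a sign vector.
\end{enumerate}
\end{lem}

\begin{proof}
The preimage $U$ of $P$ is a unimodular lattice containing $C$ with odd index, so $\Char(U)=\Char(C)\cap U$. By flatness, the elements of this set have norm at least $n$, with equality for those which are short for $C$. Elkies \cite{Elkies} proved that a unimodular lattice of rank $n$ with no characteristic vector of norm less than $n$ is $\Z^n$. This gives (1), and (2) is immediate. For (3), add elements of $2C_j$, $j\ne i$, to the given characteristic vector until it is short for $C$, and apply (1).
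\end{proof}

\subsection{Star-shaped lattices.}\label{ss:star}
Let $\Lambda=\Lambda(e;r_1,\dots,r_k)$, with $e\ge\max(k,2)$, be the lattice generated by the vertices of $\Gamma(e;r_1,\dots,r_k)$. The norm of a vertex is its weight, and adjacent vertices pair to $-1$. Add a new vertex, the \emph{apex}, and join it to each vertex of $\Gamma$ by as many edges as the weight of that vertex exceeds its valence. The resulting graph $G$ is the Tait graph of $M(e;r_1,\dots,r_k)$, and $C(G)=\Lambda$.

Let $v_0$ be the central vertex, let $\Lambda_l$ be the sublattice spanned by the $l$th leg, and put $\Lambda_\circ=\bigoplus\Lambda_l$. Let $X_l\subset E$ be the set of edges which meet the $l$th leg. These sets are disjoint, and $\Lambda_l\subset\Z^{X_l}$ is the cut lattice of the graph formed from $X_l$ by identifying $v_0$ with the apex. Theorem~\ref{t:graphs}(1) therefore shows that
\begin{equation}\label{e:extend}
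\text{every short covector of $\Lambda_\circ$ is the restriction of a short covector of $\Lambda$.}
\end{equation}

Let $g_l\in\Lambda_l^*$ be the dual basis vector of the vertex next to $v_0$. It generates $H(\Lambda_l)\cong\Z/\alpha_l$ and has norm $\beta_l/\alpha_l$. The projection of $v_0$ to $\Lambda_l\otimes\Q$ is $-g_l$. Let $v_0^*\in\Lambda^*$ be the dual basis vector of $v_0$, and let $h\in H(\Lambda)$ be its class, which is the class of a regular fiber. A class is orthogonal to $h$ exactly when it has a representative in $\Lambda_\circ\otimes\Q$. Thus
\begin{equation}\label{e:hperp}
h^\perp=\Big\{\sum t_lg_l:\ t_l\in\Z/\alpha_l,\ \sum t_l\beta_l/\alpha_l\in\Z\Big\}.
\end{equation}
We may regard $h^\perp$, with its form, as a subgroup of either $H(\Lambda)$ or $H(\Lambda_\circ)$.

Let $p$ be a prime, and let $p^b$ be the largest power of $p$ which divides some $\alpha_l$. We write a subscript $p$ for $p$-primary parts. The group $H(\Lambda)/\langle h\rangle$ is dual to $h^\perp$, so its $p$-primary part is killed by $p^b$. On the other hand, the relations along the $l$th leg show that $h$ is $\alpha_l$ times the class dual to the last vertex of that leg. Hence
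\begin{equation}\label{e:top}
p^bH(\Lambda)_p=\langle h_p\rangle.
\end{equation}

Finally, we need a fact about a single leg.

\begin{lem}\label{l:fourier}
For any $c\in\Char(\Lambda_l)$, the function $x\mapsto\mu_{\Lambda_l}([c+2x])$ on $H(\Lambda_l)$ has a nonzero Fourier coefficient at every nontrivial character.
\end{lem}

\begin{proof}
Up to a nonzero factor and an affine change of variable, this is the correction term $d(i)$, $i\in\Z/\alpha$, of the lens space $L(\alpha,\beta)$, where $\alpha/\beta=r_l$. Subtracting two instances of the recursion in \cite[Proposition~4.8]{OS03} gives
\[
d(i+\beta)-d(i)=\pm\frac{2i+1-\alpha}{\alpha},\qquad 0\le i<\alpha,
\]
with a sign independent of $i$. Let $\zeta\neq1$ be an $\alpha$th root of unity. Multiplying by $\zeta^i$ and summing gives $(\zeta^{-\beta}-1)\sum d(i)\zeta^i=\pm2/(\zeta-1)\ne0$.
\end{proof}

\section{Proofs}\label{s:proofs}

We start with the construction. It is the analogue for knots of \cite[Lemma~1.6]{IM}, in a local form which applies to connected sums.

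\begin{prop}\label{p:construct}
Condition \textup{(4)} of Theorem~\ref{t:main} implies condition \textup{(1)}.
\end{prop}

\begin{proof}
We first show that expanding one summand of a doubly slice knot $J$ gives a doubly slice knot, for a suitable order of the parameters. Let $S\subset S^4$ be an unknotted sphere which meets a collar $S^3\times[-1,1]$ of the equator in $J\times[-1,1]$. Let $T$ be the rational tangle to be repeated. Choose a ball $B\subset S^3$ meeting $J$ in the tangle sum $T+T_0$, where $T_0$ consists of two horizontal arcs in a smaller ball $B_0\subset\operatorname{int}B$. With $D_-$ the lower hemisphere, put
\[
V=D_-\cup\big(B_0\times[0,\tfrac13]\big)\cup\big(B\times[\tfrac13,\tfrac23]\big).
\]
After smoothing corners, $V$ is a smooth 4-ball. By the disk theorem it is ambient isotopic to $D_-$, so $S\cap\partial V$ is doubly slice. This knot is obtained from $J$ by replacing $(B_0,T_0)$ with the complement of $(B_0,T_0)$ in the double of $(B,T+T_0)$. That complement is the sum of $T$ and its mirror image, and inserting it is an expansion.

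Now assume (4). Label each pair $\{i,j\}$ so that $K_i$ is Montesinos if either of the two knots is. The sum over all pairs of the knots $K_i^\circ\#-K_i^\circ$ is doubly slice \cite{Zeeman}. The knot $-K_i^\circ$ is a mutant of $K_j^\circ$. If $K_j$ is Montesinos, then $-K_i^\circ$ is either the same 2-bridge knot as $K_j^\circ$ or a Montesinos knot with the same parameters in some order. In all cases expansions turn $K_i^\circ\#-K_i^\circ$ into a mutant of $K_i\#K_j$.
\end{proof}

The rest of the section proves that (3) implies (4). We keep the notation of Lemma~\ref{l:cube}.

\subsection{Cancellation inside a summand.}
The first step uses only that the metabolizer is a direct summand.

\begin{lem}\label{l:split}
Let $P$ be a metabolizer which is a direct summand of $H$. If $H_i$ is cyclic, then $A_i=0$. If $C_i$ or $F_i$ is star-shaped, then $A_i\subset h^\perp$.
\end{lem}

\begin{proof}
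Fix a prime $p$ and write $B=(H_i)_p$. We claim that if $p^bB$ is cyclic for some $b\geq0$, then $P\cap p^bB=0$.

Suppose not, and let $p^s$ be the exponent of $B$. Then $p^{s-1}B$ is the unique subgroup of order $p$ in $p^bB$, so it is generated by some $z\in P$. Since $P$ is a direct summand, $z=p^{s-1}y$ for some $y\in P_p$. The component $y_i\in B$ of $y$ satisfies $p^{s-1}y_i=z$ and $\lambda(z,y_i)=\lambda(z,y)=0$. The group $B$ is generated by $y_i$ together with the elements killed by $p^{s-1}$, and $z$ is orthogonal to those too. This contradicts nondegeneracy and proves the claim.

Taking $b=0$ gives the first assertion. For the second, take $b$ as in \eqref{e:top}. The claim shows that $p^b$ kills $(A_i)_p$. Since $h_p$ is divisible by $p^b$, it is orthogonal to $(A_i)_p$.
\end{proof}

\begin{prop}\label{p:cancel}
Let $P$ be a flat metabolizer. Suppose that $C_i$ or $F_i$ is $\Lambda=\Lambda(e;r_1,\dots,r_k)$ with $e\ge k\ge3$, and that $A=A_i$ lies in $h^\perp$.
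\begin{enumerate}
\item The group $A$ is generated by the elements $g_l+g_m$, where $\{l,m\}$ runs over a collection of disjoint pairs of legs with complementary parameters.
\item Let $\Lambda'$ be obtained by deleting these legs and lowering $e$ by the number of pairs. Then $H(\Lambda')=A^\perp/A$, and $P/A$ is a flat metabolizer for the collection of graphs in which $\Lambda$ is replaced by $\Lambda'$.
\end{enumerate}
\end{prop}

\begin{proof}
After dualizing all the graphs if necessary, we may assume that $C_i=\Lambda\subset\Z^n$.

For (1), we use \eqref{e:hperp} to view $A$ as an isotropic subgroup of $H(\Lambda_\circ)=\bigoplus H(\Lambda_l)$, and we write $\widetilde A$ for its orthogonal complement there. By \eqref{e:hperp}, $A\cap H(\Lambda_l)=0$ for every $l$. The closure of $\Lambda_\circ$ in $\Z^n$ is the preimage of $A$. So the restrictions to $\Lambda_\circ$ of the elements of $\Char(\Z^n)$ are the vectors $c_0+2x$, where $c_0$ is one of them and $x$ runs over the preimage of $\widetilde A$.

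Let $c$ be a short covector of $\Lambda_\circ$ which is the restriction of some $y\in\Char(\Z^n)$. We claim that $c$ is the restriction of a sign vector. By \eqref{e:extend}, it extends to a short covector $\tilde c$ of $\Lambda$. The difference $\tilde c-y|_\Lambda$ lies in $2\Lambda^*$ and is orthogonal to $\Lambda_\circ$, so it is an integer multiple of $2v_0^*$. Since $h$ is orthogonal to $A$, Lemma~\ref{l:cube}(2) shows that $v_0^*$ is the restriction of a vector of $\Z^n$. Hence $\tilde c$ is the restriction of an element of $\Char(\Z^n)$, and Lemma~\ref{l:cube}(3) proves the claim.

Define $f(x)=\mu_{\Lambda_\circ}([c_0+2x])$ for $x\in H(\Lambda_\circ)$. The claim and \eqref{e:sign} give $f(x+a)\ge f(x)$ for all $x\in\widetilde A$ and $a\in A$. Therefore $f|_{\widetilde A}$ is invariant under translation by $A$. On the other hand, $f$ is a sum of functions on the groups $H(\Lambda_l)$, so Lemma~\ref{l:fourier} gives
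\[
f(x)=\mathrm{const}+\sum_l\ \sum_{0\ne u\in H(\Lambda_l)}\gamma_u\exp\big(2\pi\sqrt{-1}\,\lambda(u,x)\big),\qquad\text{with all }\gamma_u\ne0.
\]
Two elements $u,u'$ define the same character of $\widetilde A$ exactly when $u-u'\in A$. An $A$-invariant function involves only the characters with $u\in\widetilde A$. So every other term must cancel, and we obtain:
\begin{equation}\label{e:partner}
\text{if $u\in H(\Lambda_l)\setminus\widetilde A$, then $u-u'\in A$ for some $m\ne l$ and some $0\neq u'\in H(\Lambda_m)$.}
\end{equation}

Suppose that $A$ projects nontrivially to $H(\Lambda_l)$. Then $g_l\notin\widetilde A$, so $g_l-u'\in A$ for some $m\neq l$ and $0\ne u'\in H(\Lambda_m)$. Now $A$ projects nontrivially to $H(\Lambda_m)$, so $g_m-u''\in A$ with $u''\in H(\Lambda_{l'})$ and $l'\ne m$. If $l'\ne l$, these two elements of $A$ would pair to $-\lambda(u',g_m)\ne0$. Hence $l'=l$.

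Since $A$ meets each $H(\Lambda_l)$ trivially, $u'$ has order $\alpha_l$ and $u''$ has order $\alpha_m$. Thus $\alpha_l=\alpha_m=:\alpha$, and $g_l+tg_m\in A$ for a unit $t$ modulo $\alpha$. By \eqref{e:hperp} and isotropy,
\[
\beta_l+t\beta_m\equiv0\equiv\beta_l+t^2\beta_m\pmod\alpha.
\]
It follows that $t\equiv1$ and $\beta_l+\beta_m=\alpha$. The subgroup $\langle g_l+g_m\rangle$ is a metabolizer of $H(\Lambda_l)\oplus H(\Lambda_m)$, and $A$ is orthogonal to it. So $A$ is the direct sum of this subgroup and a subgroup supported on the other legs. This proves (1).

For (2), let $q$ be the number of pairs. The deleted legs and the vectors $g_l+g_m$ generate a unimodular sublattice $U\subset\Z^n$, so $\Z^n=U\oplus\Z^{n'}$. Orthogonal projection to $\Z^{n'}$ kills the deleted legs, and fixes the other legs and the other summands of $C$. It sends $v_0$ to $v_0+\sum(g_l+g_m)$, which has norm $e-q$ because each $g_l+g_m$ has norm $1$. Thus $C$ projects onto the lattice $C'=\Lambda'\oplus\bigoplus_{j\ne i}C_j$. Note that $e-q\ge\max(k-2q,2)$, so $\Lambda'$ is a lattice as in Section~\ref{ss:star}.

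The preimage of $A$ in $\Lambda^*$ is $U\oplus\Lambda'$. This identifies $A^\perp/A$ with $H(\Lambda')$ and $P/A$ with $\Z^{n'}/C'$. By Lemma~\ref{l:cube}(1), every class in $\Char(\Z^n)/2C$ contains a sign vector. Projecting, the same holds for $\Char(\Z^{n'})/2C'$. Sign vectors are short and have norm $n'$, so $P/A$ is flat.
\end{proof}

\subsection{Cancellation between summands.}
The next result holds for arbitrary prime alternating knots. Related uses of rigid embeddings appear in \cite{ACP} for lens spaces and in \cite{GO} for ribbon cobordisms.

\begin{prop}\label{p:pair}
Let $P$ be a flat metabolizer with $P\cap H_i=0$ for all $i$. Then the indices can be divided into pairs $\{i,j\}$, each with an isometry $\Z^{E_i}\to\Z^{E_j}$ carrying $F_i$ onto $C_j$ and $C_i$ onto $F_j$. Moreover, $P$ is the direct sum of the graphs of the induced isomorphisms $\varphi_{ij}\colon H_i\to H_j$. In particular, $K_j$ is a mutant of $-K_i$.
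\end{prop}

\begin{proof}
By Lemma~\ref{l:cube}(2), the restriction $\Z^n\to C_i^*$ is onto. So every element of $\Char(C_i)$ is the restriction of an element of $\Char(\Z^n)$. By Lemmas~\ref{l:cube}(3) and~\ref{l:rigid}, we may identify each $E_i$ with a set of coordinates of $\Z^n$ in such a way that $C_i\subset\Z^{E_i}$ is the cut lattice.

The orthogonal projections $\pi_i$ onto the spaces $C_i\otimes\Q$ add up to the identity. If a coordinate belonged to just one $E_i$, its basis vector would lie in $C_i\otimes\Q$, and that edge would be a bridge. So every coordinate belongs to at least two of the $E_i$, and $\sum|E_i|\ge2\sum\rk C_i$. The same argument for the dual graphs gives $\sum|E_i|\ge2\sum\rk F_i$. Since $\rk C_i+\rk F_i=|E_i|$, both are equalities. Hence every coordinate belongs to exactly two of the $E_i$.

Let $\epsilon$ be the basis vector of a coordinate in $E_i\cap E_j$, where $j\neq i$. Then $\pi_i\epsilon=\epsilon-\pi_j\epsilon$ is supported in $E_i\cap E_j$. Such vectors span $C_i\otimes\Q$, so this space splits according to the partition of $E_i$ into the sets $E_i\cap E_j$. Any two edges of a 2-connected graph lie in a common minimal cut, so the partition has a single nonempty part.

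The indices therefore form pairs $\{i,j\}$ with $E_i=E_j$, and $\Z^n$ is the direct sum of the lattices $\Z^{E_i}$, one for each pair. The primitive sublattices $C_i,C_j\subset\Z^{E_i}$ are orthogonal and have complementary ranks, so $C_j=F_i$. The group $P=\Z^n/C$ is then as described. The last assertion is Theorem~\ref{t:graphs}(4).
\end{proof}

\subsection{Comparing the two sides.}
It remains to show that, for an embedded manifold, Proposition~\ref{p:cancel} never deletes all the legs with parameters $r$ and $r^*$. We do this with a subgroup $D$ which detects such a deletion and is compatible with both kinds of cancellation. Lens spaces need some care, because they have many Seifert fibrations.

Let $\Lambda$ be a star-shaped lattice of odd determinant, and let $I_r$ be the set of its legs with parameter $r$. Let $Q\subset h^\perp$ be the direct sum, over the unordered pairs $\{r,r^*\}$ with odd numerator $\alpha$, of the groups
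\[
\Big\{\sum_{l\in I_r\cup I_{r^*}}t_lg_l:\ \sum_{l\in I_r}t_l\equiv\sum_{l\in I_{r^*}}t_l\pmod\alpha\Big\}.
\]
Here either of $I_r$ and $I_{r^*}$ may be empty. Let $Q^\perp$ be the orthogonal complement of $Q$ in $H(\Lambda)$. The radical of the form on $Q^\perp$ is $R=Q\cap Q^\perp$.

Call a lens space $L(p,q)$ \emph{symmetric} if $q^2\equiv1$ and $q\not\equiv\pm1\pmod p$. This depends only on the unoriented lens space. A star-shaped lattice with at most two legs is symmetric if its lens space is. Let $\Lambda^{\min}$ be obtained from $\Lambda$ by deleting complementary pairs, lowering $e$ each time, until none is left. We define
\[
D(\Lambda)=
\begin{cases}
R&\text{if $\Lambda^{\min}$ has at least three legs or is symmetric,}\\
\{x\in Q^\perp:\lambda(x,x)=0\}&\text{otherwise.}
\end{cases}
\]

\begin{lem}\label{l:D}
The set $D(\Lambda)$ is a subgroup of $H(\Lambda)$, and the following hold.
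\begin{enumerate}
\item Let $\Lambda'$ be obtained by deleting some complementary pairs $\{l,m\}$, and let $A$ be generated by the corresponding $g_l+g_m$. Then $D(\Lambda)$ lies in $A^\perp$ and maps onto $D(\Lambda')\subset A^\perp/A$. If some nonempty set $I_r\cup I_{r^*}$ is deleted entirely, then $D(\Lambda)\cap A\ne0$.
\item Suppose that $\Lambda$ has at most two legs. Then $D(\Lambda)=0$ if $\Lambda$ is symmetric, and $D(\Lambda)=\{x\in H(\Lambda):\lambda(x,x)=0\}$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), we have $A\subset Q$, so $Q^\perp\subset A^\perp$. An element $\sum t_lg_l$ of $Q$ is orthogonal to $A$ exactly when $t_l=t_m$ for every deleted pair. Modulo $A$, it is then supported on the remaining legs. Hence the group $Q'$ attached to $\Lambda'$ is $(Q\cap A^\perp)/A$, and $Q'^\perp=(Q^\perp+A)/A$. The map $Q^\perp\to Q'^\perp$ is thus onto and preserves the form. It takes the radical onto the radical, and the set of $x$ with $\lambda(x,x)=0$ onto the corresponding set. Since $\Lambda'^{\min}=\Lambda^{\min}$, it takes $D(\Lambda)$ onto $D(\Lambda')$.

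If $I_r\cup I_{r^*}$ is deleted entirely, then $x=\sum_{l\in I_r\cup I_{r^*}}g_l$ is a nonzero element of $A$. With $r=\alpha/\beta$, its pairing with an element $\sum t_lg_l$ of $Q$ is
\[
\frac\beta\alpha\Big(\sum_{l\in I_r}t_l-\sum_{l\in I_{r^*}}t_l\Big)=0\in\Q/\Z.
\]
So $x\in R\subset D(\Lambda)$.

For (2), let $L(p,q)$ be the lens space, so that $H(\Lambda)$ is cyclic of odd order $p$. There are three cases.
\begin{itemize}
\item There are two legs with the same parameter $\alpha/\beta$. The chain of weights is a palindrome, so $q^2\equiv1$. It has odd length at least three, whereas the chains for $q\equiv\pm1$ have lengths $1$ and $p-1$. So $\Lambda=\Lambda^{\min}$ is symmetric. The group $Q$ is generated by $g_1-g_2$, whose self-pairing $2\beta/\alpha$ has order $\alpha$. Hence $D(\Lambda)=R=0$.
\item There are two complementary legs. Then $p=(e-1)\alpha^2$, and we may take $q=(e-1)\alpha\beta'+1$, where $\beta\beta'\equiv1\pmod\alpha$. Since $\alpha\geq3$ is odd, $q^2-1\equiv2(e-1)\alpha\beta'\not\equiv0\pmod p$. So $\Lambda$ is not symmetric, and neither is the rank one lattice $\Lambda^{\min}$. In a cyclic group the elements with $\lambda(x,x)=0$ form an isotropic subgroup. This subgroup contains $Q=\langle g_1+g_2\rangle$, so it lies in $Q^\perp$ and equals $D(\Lambda)$.
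\item In all other cases $\Lambda=\Lambda^{\min}$ and $Q=0$, and the assertion is the definition.
\end{itemize}

Finally, $R$ is a subgroup. In the second case of the definition, $D(\Lambda)$ is the preimage in $Q^\perp$ of $D(\Lambda^{\min})$, which is a subgroup by (2).
\end{proof}

We can now attach a subgroup $D_i\subset H_i$ to every knot $K_i$ allowed in Theorem~\ref{t:main}. If $K_i$ is Montesinos, with star-shaped lattice $\Lambda$, put $D_i=D(\Lambda)$. Otherwise $H_i$ is cyclic. In that case put $D_i=0$ if $\Sigma(K_i)$ is a symmetric lens space, and $D_i=\{x:\lambda(x,x)=0\}$ if it is not. By Lemma~\ref{l:D}(2), for a 2-bridge knot this agrees with $D(\Lambda)$ for every presentation with at most two legs.

\begin{lem}\label{l:natural}
If the knots in Proposition~\ref{p:pair} are as in Theorem~\ref{t:main}, then $\varphi_{ij}(D_i)=D_j$.
\end{lem}

\begin{proof}
Since $K_j$ is a mutant of $-K_i$, either both knots are Montesinos or neither is. If neither is, the assertion holds because $\Sigma(K_j)\cong-\Sigma(K_i)$ and $\varphi_{ij}$ negates $\lambda$.

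If both are Montesinos, they have the same parameters and opposite signs. So the isometry of Proposition~\ref{p:pair} carries the star-shaped lattice $\Lambda$ of $K_i$ onto the star-shaped lattice $\bar\Lambda$ of $K_j$, and it induces $\varphi_{ij}$. Being a signed bijection of edges, it gives an isomorphism between the cycle matroids of the two graphs of Section~\ref{ss:star}.

A connected matroid has a unique tree decomposition into circuits, cocircuits and 3-connected pieces in which no two circuits and no two cocircuits are adjacent \cite{CE}, \cite[Theorem~8.3.10]{Oxley}. Our graph is the parallel connection, between $v_0$ and the apex, of $e-k$ edges and the $k\ge3$ networks $X_l$. Each $X_l$ is built by adding one edge at a time in series or in parallel, the last one in series. The decomposition tree therefore has a single vertex of valence at least three, and its branches carry the sets $X_1,\dots,X_k$.

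The isometry thus matches up the sets $X_l$ of the two graphs, and hence the lattices $\Lambda_l=\Lambda\cap\Z^{X_l}$. It sends $v_0$ to $\pm\bar v_0$ modulo $\bar\Lambda_\circ$. After relabelling, it therefore sends $g_l$ to $\pm\bar g_l$ modulo $\bar\Lambda_l$, with the same sign for all $l$. The order and self-pairing of $g_l$ determine $r_l$, so the isometry preserves the parameter of each leg. Hence it preserves $Q$, and so also $D$.
\end{proof}

\begin{prop}\label{p:obstruct}
Condition \textup{(3)} of Theorem~\ref{t:main} implies condition \textup{(4)}.
\end{prop}

\begin{proof}
By Lemma~\ref{l:sides}, $H=P^1\oplus P^2$ with $P^1$ and $P^2$ flat. Fix $t\in\{1,2\}$, and put $A_i^t=P^t\cap H_i$ and $A^t=\bigoplus_iA_i^t$. By Lemma~\ref{l:split}, $A_i^t=0$ unless $K_i$ is Montesinos, and in that case $A_i^t\subset h^\perp$.

Dividing $P^t$ by one $A_i^t$ does not change its intersections with the other $H_j$. So we can apply Proposition~\ref{p:cancel} to the Montesinos summands one at a time. We obtain knots $K_1^t,\dots,K_N^t$, again as in Theorem~\ref{t:main}, with groups $(A_i^t)^\perp/A_i^t$. The flat metabolizer $P^t/A^t$ meets each of these groups trivially, so Proposition~\ref{p:pair} applies to it.

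Let $\mathcal D=\bigoplus D_i\subset H$, and let $\mathcal D^t$ be the corresponding group for the knots $K_i^t$. By Lemma~\ref{l:D}(1), there is a surjection $\mathcal D\to\mathcal D^t$ with kernel $Z^t=\bigoplus_i(D_i\cap A_i^t)$. By Proposition~\ref{p:pair} and Lemma~\ref{l:natural}, the intersection of $P^t/A^t$ with $\mathcal D^t$ has order $|\mathcal D^t|^{1/2}$. Its preimage in $\mathcal D$ is $P^t\cap\mathcal D$. Therefore
\[
|P^t\cap\mathcal D|=|Z^t|\,|\mathcal D^t|^{1/2}=|Z^t|^{1/2}|\mathcal D|^{1/2}.
\]
Since $P^1\cap P^2=0$, we get
\[
|\mathcal D|\ge|P^1\cap\mathcal D|\,|P^2\cap\mathcal D|=|Z^1|^{1/2}|Z^2|^{1/2}|\mathcal D|.
\]
Hence $Z^1=0$.

By Lemma~\ref{l:D}(1), no nonempty set $I_r\cup I_{r^*}$ is deleted entirely in passing from $K_i$ to $K_i^1$. So $K_i$ is obtained from $K_i^1$ by expansions, and the two knots have the same core. By Proposition~\ref{p:pair}, the indices form pairs $\{i,j\}$ with $K_j^1$ a mutant of $-K_i^1$. Two such knots are either their own cores, or Montesinos knots with the same parameters and opposite signs. In both cases $K_j^\circ$ is a mutant of $-K_i^\circ$.
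\end{proof}

This completes the proof of Theorem~\ref{t:main}. Taking double branched covers gives (1)$\Rightarrow$(2), the implication (2)$\Rightarrow$(3) is trivial, and Propositions~\ref{p:obstruct} and~\ref{p:construct} give (3)$\Rightarrow$(4)$\Rightarrow$(1).

\end{document}
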